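# A Scalar Proof of the Saddle Point Theorem for Multi-user Channels with Correlated Jamming

Claude

*Autonomous unpublished manuscript*

## Abstract

Shafiee and Ulukus proved that Gaussian signalling and linear jamming solve the mutual information game on a non-fading Gaussian multiple access channel, whether the jammer knows the user signals or overhears a noisy superposition of them. We give one short proof for both cases and for any number of users. An arbitrary jammer is assigned a single regression coefficient, and a scalar entropy bound shows that it does no better than the linear jammer with that coefficient. The game thus reduces to minimizing a function on an interval. We recover the known jamming coefficients under complete information, and obtain in closed form the eavesdropping coefficient that the original paper left to numerical optimization. The same entropy bound solves the fading game in which only the receiver knows the channel.

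## 1 Introduction

Games against a jammer that listens to the transmission were studied by Başar [1] with a mean square error payoff, and by Médard [2] with a mutual information payoff. Kashyap, Başar and Srikant [3] treated single-user MIMO fading channels. Shafiee and Ulukus [4] introduced the multiple access version. Their main theorem, on which their fading analysis is built, says that without fading the game has a saddle point made of Gaussian inputs and a linear jammer. The single-user coding problem with an eavesdropping jammer was later studied in [5, 6], where the same linear attack appears.

The only proof of the multi-user theorem that we know is that of [4]. For complete information, it bounds a conditional entropy by the determinant of an error covariance matrix, examines the conditions for equality, and constructs a linear jammer with the same matrix. For eavesdropping it needs a second argument, which changes variables to an equivalent two-user channel and compares estimation errors to determine the correlations a jammer can produce. The coefficients are then sought through Karush–Kuhn–Tucker conditions, which in the eavesdropping case lead to a cubic equation.

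In this paper, we replace these steps by a projection onto one random variable. After the jammer's strategy has been fixed, we identify the linear combination of the inputs that survives the jamming, and bound only the information carried by that scalar. The proof uses no matrices, change of variables, equality conditions, minimax theorem or Lagrange multipliers.

The individual tools are old. Bounding a conditional entropy by a linear estimation error is the method of [3, 4], and for uncorrelated noise it gives the worst-case noise bound of Médard [8] and of Hassibi and Hochwald [9]. Splitting the jamming signal into a linear part and a residual occurs in [4, Eq. (16)] and, for a jammer that observes a channel state, in [7]. Our contribution is the choice of a jammer-dependent scalar, which lets these tools settle both cases together.

We use three textbook facts [11]. Processing does not increase mutual information. Conditioning does not increase differential entropy. Finally, $h(W)\le\frac12\log(2\pi eE[W^2])$, with equality for zero-mean Gaussian $W$. Logarithms are natural.

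## 2 System Model

There are $K$ users, with $K=2$ in [4]. The receiver observes

$$Y=\sum_i\sqrt{h_i}\,X_i+\sqrt{\gamma}\,J+N. \tag{1}$$

The inputs $X=(X_1,\dots,X_K)$ are independent and satisfy $E[X_i^2]\le P_i$. They have zero mean, as is implicit in [4, Eq. (7)]. We write $X^*$ for the Gaussian inputs $X_i\sim\mathcal N(0,P_i)$.

A jammer with *eavesdropping information* observes

$$Y_e=\sum_i\sqrt{g_i}\,X_i+N_e. \tag{2}$$

Here $N\sim\mathcal N(0,\sigma_N^2)$ with $\sigma_N^2>0$, $N_e\sim\mathcal N(0,\sigma_e^2)$, and $X,N,N_e$ are independent. The gains satisfy $h_i,g_i\ge0$ and $\gamma>0$.

A jammer with *complete information* observes $X$. In this case we still define $Y_e$ by (2), with $g_i=h_i$ and $N_e=0$. This is only notation, and the jammer may use all of $X$.

In either case, $J$ is any measurable function of the jammer's observation and of independent private randomness, such that $E[J^2]\le P_J$ for all admissible inputs. The users maximize the mutual information $I(X;Y)$ and the jammer minimizes it. We denote this payoff by $\mathcal I(X,J)$.

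Replacing $\sqrt\gamma J$ by $J$ and $\gamma P_J$ by $P_J$, we take $\gamma=1$, and restore it in the final coefficients. We put

$$Q=\sum_i h_iP_i,\qquad G=\sum_i g_iP_i,\qquad V=G+\sigma_e^2,\qquad r=\sqrt{P_J/V}.$$

Thus $E[Y_e^2]\le V$, with equality under $X^*$. If $V=0$, then $Y_e=0$, and the proof below holds with $r=\rho=0$.

## 3 Jamming in Non-fading Channels

For $|\rho|\le r$, consider the linear jammer

$$J_\rho=-\rho Y_e+N_J,\qquad N_J\sim\mathcal N(0,\,P_J-\rho^2V), \tag{3}$$

where $N_J$ is independent of everything else. It meets the power constraint for all admissible inputs. Define

$$s(\rho)=\sum_i\big(\sqrt{h_i}-\rho\sqrt{g_i}\big)^2P_i,\qquad n(\rho)=(P_J-\rho^2V)+\rho^2\sigma_e^2+\sigma_N^2,$$

$$C(\rho)=\frac12\log\Big(1+\frac{s(\rho)}{n(\rho)}\Big).$$

Since $n(\rho)\ge\sigma_N^2$, the function $C$ is continuous on $[-r,r]$ and has a minimizer $\rho^*$ there.

**Theorem.** *With either complete or eavesdropping information, all admissible $X$ and $J$ satisfy*

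$$\mathcal I(X,J_{\rho^*})\;\le\;C(\rho^*)\;\le\;\mathcal I(X^*,J). \tag{4}$$

*Hence Gaussian signalling and the linear jammer $J_{\rho^*}$ form a saddle point, and every saddle point has value $C(\rho^*)$.*

*Proof.* For any jammer $J$ and any number $\rho$, put $R=J+\rho Y_e$. By (1) and (2),

$$Y=M+Z,\qquad M=\sum_i\big(\sqrt{h_i}-\rho\sqrt{g_i}\big)X_i,\qquad Z=R-\rho N_e+N. \tag{5}$$

We abbreviate $s=s(\rho)$ and $n=n(\rho)$.

Suppose first that $J=J_\rho$. Then $R=N_J$, so $Z\sim\mathcal N(0,n)$ is independent of $X$, and $E[Y^2]\le s+n$. Therefore $I(X;Y)=h(Y)-h(Z)\le C(\rho)$. Taking $\rho=\rho^*$ gives the left side of (4).

Suppose next that the inputs are $X^*$ and that $J$ is arbitrary. Choose

$$\rho=-E[JY_e]/V,$$

so that $R$ is orthogonal to $Y_e$, that is, $E[RY_e]=0$. Then

$$0\le E[R^2]=E[J^2]-\rho^2V\le P_J-\rho^2V, \tag{6}$$

and in particular $|\rho|\le r$.

The residual $R$ is also orthogonal to $M$ and to $N_e$. With complete information, this holds because $M=(1-\rho)Y_e$ and $N_e=0$. With eavesdropping, each of $M$ and $N_e$ is jointly Gaussian with $Y_e$, so it is a multiple of $Y_e$ plus a zero-mean term independent of $Y_e$. That term is independent of $R$ as well, since $R$ depends only on $Y_e$ and the private randomness.

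Moreover, $N$ is independent of $(M,R,N_e)$, and $N_e$ is independent of $M$. The four variables $M,R,N_e,N$ are therefore pairwise orthogonal, and (5) and (6) give

$$M\sim\mathcal N(0,s),\qquad E[Z^2]\le n,\qquad E[MZ]=0. \tag{7}$$

It remains to bound $I(M;Y)$. We carry the term $E[MZ]$ along for use in Section 4. Let $s>0$, and consider the estimation error

$$W=M-\frac{s}{s+n}\,Y=\frac{nM-sZ}{s+n},\qquad E[W^2]\le\frac{sn}{s+n}\Big(1-\frac{2E[MZ]}{s+n}\Big).$$

We have $h(M|Y)=h(W|Y)\le\frac12\log(2\pi eE[W^2])$. Subtracting this from $h(M)=\frac12\log(2\pi es)$ and using $\log(1-x)\le-x$, we get

$$I(M;Y)\ge\frac12\log\Big(1+\frac sn\Big)+\frac{E[MZ]}{s+n}. \tag{8}$$

This is trivially true for $s=0$ too. As $M$ is a function of $X$, (7) and (8) yield

$$I(X;Y)\ge I(M;Y)\ge C(\rho)\ge C(\rho^*),$$

which is the right side of (4).

Finally, any saddle point $(X',J')$ satisfies

$$C(\rho^*)\le\mathcal I(X^*,J')\le\mathcal I(X',J')\le\mathcal I(X',J_{\rho^*})\le C(\rho^*).\qquad\blacksquare$$

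The right side of (4) used the jammer's power constraint only under $X^*$. It therefore also covers jammers that are feasible only against those inputs.

We now compute $\rho^*$. With $B=\sum_i\sqrt{h_ig_i}\,P_i$ and $D=P_J+\sigma_N^2$, we have $s=Q-2B\rho+G\rho^2$ and $n=D-G\rho^2$. Hence

$$C(\rho)=\frac12\log\frac{Q+D-2B\rho}{D-G\rho^2}. \tag{9}$$

If $B=0$, then $\rho^*=0$ is a minimizer. If $B>0$, then $G>0$ and

$$C'(\rho)=-\frac{G\,q(\rho)}{n(s+n)},\qquad q(\rho)=B\rho^2-(Q+D)\rho+\frac{BD}{G}. \tag{10}$$

By the Cauchy–Schwarz inequality $B^2\le QG$, so the discriminant of $q$ is at least $(Q-D)^2$. Its roots are thus real and positive. Their product is $D/G>r^2$, so the larger root exceeds $r$. On $[-r,r]$, the function $C$ therefore decreases to the left of the smaller root $\rho_0$ and increases to its right, and

$$\rho^*=\min\{r,\rho_0\}. \tag{11}$$

### 3.1 The Optimal Jammer with Complete Information

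Here $B=G=V=Q$, and we may assume $Q>0$. Since $q(\rho)=(1-\rho)(D-Q\rho)$, we get $\rho^*=\min\{1,\sqrt{P_J/Q},D/Q\}$. With $\gamma$ restored, the jammer sends $\sum_i\rho_iX_i$ and spends its remaining power on Gaussian noise, where

$$\rho_i=-\sqrt{h_i}\,\min\left\{\frac1{\sqrt\gamma},\ \sqrt{\frac{P_J}{Q}},\ \frac{\gamma P_J+\sigma_N^2}{\sqrt\gamma\,Q}\right\}. \tag{12}$$

The first entry attains the minimum exactly when $\gamma P_J\ge Q$, so (12) agrees with [4, Eqs. (26)–(27)]. The power $\rho_i^2P_i$ directed at user $i$ is proportional to $h_iP_i$.

The three entries correspond to full cancellation (where the added noise can be omitted), partial cancellation with all the power, and partial cancellation with added noise. By (9), the respective values of the game are

$$0,\qquad \frac12\log\left(1+\frac{(\sqrt Q-\sqrt{\gamma P_J})^2}{\sigma_N^2}\right),\qquad \frac12\log\frac{Q}{\gamma P_J+\sigma_N^2}.$$

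### 3.2 The Optimal Jammer with Eavesdropping Information

With $\gamma$ restored, $D=\gamma P_J+\sigma_N^2$. The jammer sends $\rho_eY_e$ and spends its remaining power on Gaussian noise. If $B=0$ then $\rho_e=0$, and otherwise (11) gives

$$\rho_e=-\min\left\{\sqrt{\frac{P_J}{G+\sigma_e^2}},\ \frac{Q+D-\sqrt{(Q+D)^2-4B^2D/G}}{2B\sqrt\gamma}\right\}. \tag{13}$$

This solves the optimization problem [4, Eq. (53)] in closed form.

As a check, take one user with unit gains and let $\sigma_N^2\to0$. At $\rho=r$, (9) becomes

$$\frac12\log\frac{(P_1+\sigma_e^2)(P_1+P_J)-2P_1\sqrt{P_J(P_1+\sigma_e^2)}}{P_J\,\sigma_e^2},$$

which is the rate against a myopic jammer in [5, 6].

## 4 Jamming in Fading Channels

The argument also gives the signalling and jamming strategies found in [4] for fading user links. The receiver has the channel state information (CSI), and again $\gamma=1$.

### 4.1 CSI at the Receiver Only

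Let $Y=\sum_iH_iX_i+J+N$, where all variables are complex and Gaussian variables are circularly symmetric. The vector $H$ is independent of $(X,J,N)$, and $N$ is independent of $(X,J)$. The jammer may know $X$ or any noisy or faded version of it. The payoff is $I(X;Y,H)=I(X;Y|H)$.

Assume that $H$ has finite second moments and the same distribution as $-H$. This includes the Rayleigh fading of [4]. We show that Gaussian signalling and independent Gaussian jamming noise of power $P_J$ form a saddle point. Its value per complex symbol is

$$C_0=E\Big[\log\Big(1+\frac{s_H}{D}\Big)\Big],\qquad s_H=\sum_i|H_i|^2P_i.$$

For complex variables the entropy bound reads $h(W)\le\log(\pi eE|W|^2)$. Against Gaussian jamming noise, applying it to $Y$ given $H$ yields $I(X;Y|H)\le C_0$ for all inputs.

Now let the inputs be Gaussian and $J$ arbitrary. Given $H$, take $M=\sum_iH_iX_i$, $Z=J+N$, $s=s_H$ and $n=D$. The derivation of (8) used only the first two properties in (7). With the complex entropy bound it gives twice the right side of (8), with $\operatorname{Re}E[M\bar Z]$ in place of $E[MZ]$. Averaging over $H$,

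$$I(X;Y|H)\ge C_0+E\left[\frac{2\operatorname{Re}\sum_iH_i\,E[X_i\bar J]}{s_H+D}\right]. \tag{14}$$

By Cauchy–Schwarz, the fraction has absolute value at most $2\sqrt{s_HD}/(s_H+D)\le1$. It is odd in $H$, so its mean is zero, and the claim follows.

The Rayleigh case is due to [3] for one user and to [4] for two. The argument above avoids the inequality of Anderson cited in [4]. The sign of $H$ plays the part of the encoder randomization that Başar and Wu [10] used against a correlated jammer.

### 4.2 CSI at All Terminals

Suppose that all players know the state, and fix measurable power allocations for the users and the jammer. The theorem applies in each state, an uncorrelated jammer being the case $g_i=0$. The coefficients (12) and (13) are measurable in the state, so (4) can be averaged. Gaussian signalling and linear jamming therefore solve the game for every fixed choice of allocations.

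This is the reduction on which [4, Sections 4.2 and 4.3] rest. The subsequent choice of the allocations is a separate problem, which we do not revisit.

## 5 Summary and Conclusion

Against Gaussian inputs, every jammer leaves at least the information $C(\rho)$, where $-\rho$ is its regression coefficient on $Y_e$. The linear jammer with that coefficient holds all inputs to at most $C(\rho)$. Minimizing over $\rho$ proves the saddle point theorem of Shafiee and Ulukus under both kinds of jammer information, and one quadratic equation gives the optimal coefficients. In symmetric fading known only to the receiver, the same entropy bound shows that knowledge of the inputs does not help the jammer.
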